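\documentclass{amsproc}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\scrS}{\mathscr S}

\begin{document}
\title[A sharp converse to parameter-ellipticity]{A Sharp Converse to Parameter-ellipticity\\ for Operators of Toeplitz Type}
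\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(\tau)$ be a parameter-dependent pseudodifferential operator on a closed manifold of dimension at least two, and let $P_0,P_1$ be pseudodifferential projections independent of $\tau$. Seiler gave symbolic conditions under which $P_1A(\tau)P_0$ is invertible for large $\tau$. We prove that these conditions are necessary even if the estimate for the inverse is allowed to lose a factor $o(\tau^{2/5})$, and that the exponent $2/5$ is optimal on every such manifold. We also find the optimal exponents on the circle and for $P_1(\tau^\mu-A)P_0$ with any real order $\mu>0$. In the elliptic case we compute the limit of the norm of the inverse. The main tool is an index argument which produces quasimodes for arbitrary square systems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Parameter-ellipticity, which goes back to Agmon \cite{Agm} and to Agranovich and Vishik \cite{AV}, guarantees that a family of operators is invertible for large values of the parameter, with estimates of optimal strength. In the classical situation these estimates in turn force ellipticity. We ask how far the estimates can be weakened before this converse fails. We answer the question for operators of Toeplitz type, which act between the ranges of pseudodifferential projections and arise from boundary conditions of Atiyah--Patodi--Singer type \cite{Sch}.

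Let $M$ be a closed manifold of dimension $n$, and let $P_j\in L^0_\cl(M,F_j,F_j)$, $j=0,1$, be projections, not necessarily orthogonal. We study
$$T(\lambda)=P_1A(\lambda)P_0:\;P_0H^s(M,F_0)\longrightarrow P_1H^{s-\mu}(M,F_1),\qquad\lambda=(\tau,\theta),$$
as $\tau\to\infty$, with $\theta$ in a compact interval $\Theta$. Two types of families are of primary interest:
\begin{itemize}
\item[(I)] $A(\lambda)$ is a classical operator of order $\mu\in\rz$ in which $\tau$ is an additional covariable, depending continuously on $\theta$;
\item[(II)] $F_0=F_1$ and $A(\lambda)=\tau^\mu e^{i\theta}-A$, with $A$ classical of order $\mu>0$.
\end{itemize}
Seiler \cite[Theorems 5.1 and 5.2]{Sei12} proved for type (I), and for type (II) with integer $\mu$, that $T(\lambda)$ is invertible for large $\tau$ if the following are invertible between the ranges of the projections: (a) the homogeneous principal symbol, (b) the angular symbol, and (c) the limit-family. His calculus was developed further in \cite{Sei22}, and carried over to boundary problems and Shubin operators in \cite{Sei24,Sei25}. These works construct parametrices and inverses from ellipticity. We go in the opposite direction.

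Let $K_s(\lambda)$ be the norm of $T(\lambda)^{-1}$ in the parameter-dependent Sobolev norms, normalized so that it stays bounded in the elliptic case. Put $\nu=1$ for type (I) and $\nu=\mu$ for type (II). Our main result, Theorem \ref{thm:main}, says that for $n\ge2$
$$\text{(a), (b), (c) hold}\quad\Longleftrightarrow\quad
\liminf_{\tau\to\infty}\;\tau^{-\frac{2\nu}{3\nu+2}}\,K_s(\tau,\theta)=0\quad\text{for every }\theta,$$
and that $K_s$ then converges to an explicit finite limit. Thus for type (I) the inverse is either bounded or at least of size $\tau^{2/5}$. In fact each condition has its own exponent. If it fails, then $K_s$ is bounded below by a positive multiple of the following power:
$$\begin{array}{l|c|c}
\text{condition that fails}&\text{type (I)}&\text{type (II)}\\ \hline
\text{(a)}&\tau^{2/3}&\tau^{2/3}\\
\text{(b)},\ n\ge2&\tau^{2/5}&\tau^{2\mu/(3\mu+2)}\\
\text{(b)},\ n=1&\tau^{1/2}&\tau^{\mu/(\mu+1)}\\
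\text{(c), while (b) holds}&\tau&\tau^{\mu}
\end{array}$$
Every entry is attained, on every manifold and for every order (Theorem \ref{thm:optimal}). The exponent $2/5$ already occurs for a first order differential operator compressed by the spectral projection of a Dirac operator (Example \ref{ex:dirac}). We work in the $L^2$-scale throughout.

The usual proof of necessity tests the operator on Gaussian wave packets. For type (I) this gives only $1/2$ and $1/3$ in place of $2/3$ and $2/5$. For scalar operators the exponent $2/3$ is familiar from the subelliptic theory of Egorov and H\"ormander \cite{Ego}, \cite[Chapter 27]{Hor85} and from the resolvent estimates of Dencker, Sj\"ostrand and Zworski \cite{DSZ}. For systems, Dencker \cite{Den} obtained lower bounds under conditions of principal type and on the eigenvalues. Here no such conditions are available, since the symbol may degenerate in any way. We are not aware of an earlier lower bound with exponent $2/3$ for arbitrary systems.

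The reduction to systems linear in $x$ and $D$ is due to H\"ormander \cite{Hor66}. The new step is Theorem \ref{thm:linear}: every square system of this kind, or its adjoint, has a well localized quasimode. We couple the system to the Bott operator, cf.\ \cite[Section 19.2]{Hor85}, and grade the result by the reflection $x\mapsto-x$. The resulting index is positive whatever the system is. Forcing a zero mode by an auxiliary twist is an idea of Vafa and Witten \cite{VW}, and the coupled operator resembles the spectral localizer of Loring and Schulz-Baldes \cite{LS}.

\section{Notation and the class of operators}\label{sec:notation}

Throughout, $M$ is a closed connected Riemannian manifold. All bundles are hermitian and carry a metric connection, and $\Delta=\nabla^*\nabla$. We take $\tau\ge1$ and write
$$h=1/\tau,\qquad J^t=(1+h^2\Delta)^{t/2},\qquad \|u\|_{t,h}=\|J^tu\|,\qquad\|u\|_t=\|u\|_{t,1},$$
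where $\|\cdot\|$ is the $L^2$-norm. Positive constants $c,C$ do not depend on $h$, and $t_+=\max(t,0)$.

\subsection{Families of pseudodifferential operators}

Let $S^{k,t}$ consist of the $\lambda$-dependent symbols with
$$|\partial_x^\beta\partial_\xi^\alpha g|\le C_{\alpha\beta}\spk{\xi}^{k-|\alpha|}\spk{h\xi}^{t}$$
uniformly in $\lambda$. Let $\Psi^{k,t}$ be the corresponding class of operator families on $M$, the residual families being those bounded in $L^{-\infty}$. Estimates of this form are used in \cite{Gru}, \cite[Section 3.3]{Sei22} and \cite{Vas}.

The calculus of \cite[Chapter 18]{Hor85} applies uniformly in $\lambda$. The classes are closed under adjoints, and both orders add under composition. Principal symbols, defined modulo $S^{k-1,t}$, multiply. Families in $\Psi^{0,0}$ are uniformly bounded on $L^2$, and $L^k_\cl\subset\Psi^{k,0}$. We shall use two further standard facts about a family $G\in\Psi^{0,0}$ with principal symbol $g$.

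The first is G\aa rding's inequality. If $\operatorname{Re}g\ge c_0>c_1$ for $|\xi|\ge1$, then
\begin{equation}\label{eq:garding}
\operatorname{Re}(Gu,u)\ge c_1\|u\|^2-C\|u\|_{-1/2}^2 .
\end{equation}
For the second, let $(x,\omega)\in S^*M$ and let $e$ be a unit vector in the fibre over $x$. Let $\phi_\varrho(y)$ be the wave packet $\exp(i\varrho(y-x)\omega-\varrho|y-x|^2)e$, cut off to a chart and normalized in $L^2$. Then, uniformly in $\lambda$,
\begin{equation}\label{eq:packet}
\|G\phi_\varrho\|=|g(x,\varrho\omega)e|+o(1)\qquad(\varrho\to\infty).
\end{equation}

The following definition collects all that we need from types (I) and (II).

\begin{definition}\label{def:adm}
A family $A(\lambda)$ is \emph{admissible} of order $\mu\in\rz$ and regularity $\nu>0$ if $A_h:=h^\mu A(\lambda)$ has the following properties.
\begin{itemize}
\item[(A1)] $A_h\in\Psi^{0,\mu}$, with principal symbol $a(x,h\xi,\theta)$ for $|\xi|\ge1$. Here $a(\cdot,\theta)$ is smooth on $T^*M\setminus0$, and $\spk{r}^{-\mu}a(x,r\omega,\theta)$ extends continuously to $S^*M\times[0,\infty]\times\Theta$.
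\item[(A2)] $A_h-A_\infty(\theta)\in h^\nu\Psi^{\nu,\mu_+}$ for a continuous map $A_\infty:\Theta\to L^0_\cl$.
\end{itemize}
\end{definition}

Evaluating (A2) on symbols at $\xi=r\omega/h$, and letting first $h\to0$ and then $r\to0$, shows that the principal symbol of $A_\infty$ is the value at $r=0$ of the extension in (A1).

\begin{lemma}
Families of type $\mathrm{(I)}$ are admissible with $\nu=1$. Families of type $\mathrm{(II)}$ are admissible with $\nu=\mu$.
\end{lemma}
\begin{proof}
Let $a^{(\mu)}$ be the homogeneous principal symbol, and note that $h\spk\xi\le\spk{h\xi}$. For type (I), a local symbol of $A_h$ equals $a^{(\mu)}(x,h\xi,1,\theta)\in S^{0,\mu}$ modulo $hS^{0,\mu-1}\subset S^{-1,\mu}$. By Taylor's formula it equals $a^{(\mu)}(x,0,1,\theta)$ modulo $hS^{1,\mu_+}$. So we take for $A_\infty$ the multiplication by $a^{(\mu)}(x,0,1,\theta)$. For type (II) we have $A_h=e^{i\theta}-h^\mu A$ and $h^\mu A\in h^\mu\Psi^{\mu,0}\subset\Psi^{0,\mu}$. So we take $a=e^{i\theta}-a^{(\mu)}$ and $A_\infty=e^{i\theta}$.
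\end{proof}

The family $\tau^tJ^t=(\tau^2+\Delta)^{t/2}$ is of type (I) for $\tau\ge1$. Hence $J^t\in\Psi^{0,t}$ has principal symbol $\spk{h\xi}^t$, and
\begin{equation}\label{eq:J}
J^t-1\in h\Psi^{1,t_+}.
\end{equation}
For scalar $Q\in L^0_\cl$ it follows that $[J^t,Q]\in h\Psi^{0,t_+}$. Writing $J^tQJ^{-t}-Q$ as $[J^t,Q]J^{-t}$ if $t\ge0$, and as $J^t[Q,J^{-t}]$ if $t<0$, we obtain
\begin{equation}\label{eq:comm}
\|[J^t,Q]\|\le Ch\quad(t\le0),\qquad \|J^tQJ^{-t}-Q\|\le Ch\quad(t\in\rz).
\end{equation}

\subsection{Operators of Toeplitz type}

Let $A(\lambda)$ be admissible, and assume $P_0\ne0$. Let $p_j$ be the principal symbol of $P_j$ and $E_j=\ran p_j$. We put $T_h=P_1A_hP_0=h^\mu T(\lambda)$ and
\begin{align*}
\sigma(x,\omega,r,\theta)&=\spk{r}^{-\mu}\,p_1(x,\omega)\,a(x,r\omega,\theta):\;E_0\longrightarrow E_1,\qquad 0\le r\le\infty,\\
T_\infty(\theta)&=P_1A_\infty(\theta)P_0:\;P_0L^2\longrightarrow P_1L^2 .
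\end{align*}
For a given $\theta$, the conditions of \cite{Sei12} read as follows:
\begin{itemize}
\item[(a)] $\sigma$ is bijective at all points with $0<r\le\infty$;
\item[(b)] $\sigma$ is bijective at all points with $r=0$;
\item[(c)] $T_\infty(\theta)$ is bijective.
\end{itemize}
If $T_h:P_0H^s\to P_1H^{s-\mu}$ is bijective, we let $K_s(\lambda)$ be the least constant with
$$\|u\|_{s,h}\le K_s(\lambda)\,\|T_hu\|_{s-\mu,h}\qquad(u\in P_0H^s).$$
Otherwise we put $K_s(\lambda)=\infty$. Equivalently, $K_s$ is the $L^2$-norm of the inverse of $\wt T:\ran\wt P_0\to\ran\wt P_1$, where
$$\wt T=J^{s-\mu}T_hJ^{-s},\qquad\wt P_0=J^sP_0J^{-s},\qquad\wt P_1=J^{s-\mu}P_1J^{\mu-s}.$$
These three families lie in $\Psi^{0,0}$. Their principal symbols are $\sigma p_0$, taken at $\omega=\xi/|\xi|$ and $r=h|\xi|$, and $p_0$ and $p_1$.

\section{Systems linear in $x$ and $D$}\label{sec:linear}

On $\rz^n$ write $(Y_1,\dots,Y_{2n})=(x_1,\dots,x_n,D_1,\dots,D_n)$, where $D_j=-i\partial_j$.

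\begin{theorem}\label{thm:linear}
Let $\calL=\sum_j\ell_jY_j$ with arbitrary complex $(d\times d)$-matrices $\ell_j$, $d\ge1$. There is a constant $C$ such that for every $R\ge1$ some $w\in\scrS(\rz^n,\cz^d)$ with $\|w\|=1$ satisfies
$$\min\big(\|\calL w\|,\|\calL^*w\|\big)\le C/R,\qquad\|Y_jw\|\le CR,\qquad\|Y_jY_kw\|\le CR^2$$
for all $j,k$.
\end{theorem}
\begin{proof}
Let $\calH=\left(\begin{smallmatrix}0&\calL^*\\ \calL&0\end{smallmatrix}\right)$. On the exterior algebra $\bigwedge\cz^n$ let $\epsilon_j$ be exterior multiplication by the $j$-th basis vector, and let $\Gamma=(-1)^{\deg}$. The Bott operator
$$\calB=\sum_{j=1}^n\big(\epsilon_j(x_j+\partial_j)+\epsilon_j^*(x_j-\partial_j)\big)$$
is linear in $Y$, anticommutes with $\Gamma$, and satisfies $\calB^2=\sum_jY_j^2-n+2\deg$. It is self-adjoint on the domain $\calQ=\{u\in L^2\mid Y_ju\in L^2\text{ for all }j\}$, which embeds compactly in $L^2$. Its kernel is spanned by the $0$-form $e^{-|x|^2/2}$.

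Put $\kappa=R^{-2}$. On functions with values in $\cz^{2d}\otimes\bigwedge\cz^n$ consider
$$\calD_t=t\,\Gamma\calH+\kappa\calB,\qquad0\le t\le1,$$
where $\calH$ acts on the first factor and $\Gamma,\calB$ act on the second. Then
$$\calD_t^2=t^2\calH^2+\kappa^2\calB^2+t\kappa\,\Gamma[\calH,\calB].$$
The coefficients of $\calH$ commute with those of $\calB$, so $[\calH,\calB]$ is a constant matrix. Therefore
\begin{equation}\label{eq:basic}
t^2\|\calH u\|^2+\kappa^2\sum_j\|Y_ju\|^2\le\|\calD_tu\|^2+C\kappa\|u\|^2
\end{equation}
for $u\in\scrS$, and by density for $u\in\calQ$, with $C$ independent of $t$ and $\kappa$. In particular $\calD_t:\calQ\to L^2$ has closed range and finite-dimensional kernel.

The reflection $u(x)\mapsto u(-x)$ anticommutes with every $Y_j$, hence with $\calD_t$. Thus
$$\calD_t:\calQ_{\mathrm{even}}\longrightarrow L^2_{\mathrm{odd}}$$
is a norm-continuous family of semi-Fredholm operators, and its index does not depend on $t$. The kernel of the self-adjoint operator $\calD_0$ has dimension $2d$ and consists of even functions. So the index is $2d>0$, and there is a $u\in\calQ$ with $\|u\|=1$ and $\calD_1u=0$.

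The square of the symbol of $\calD_1$ at $y\in\rz^{2n}$ is $\calH(y)^2+\kappa^2|y|^2$. Hence $\calD_1$ is globally elliptic and $u\in\scrS$, see \cite[Section 25]{Shu}. Now \eqref{eq:basic} gives
$$\|\calH u\|\le C\kappa^{1/2},\qquad\|Y_ju\|\le C\kappa^{-1/2}.$$
Moreover $\calD_1Y_ku=[\calD_1,Y_k]u$, and this commutator is a constant matrix bounded independently of $\kappa$. Applying \eqref{eq:basic} to $Y_ku$ gives $\|Y_jY_ku\|\le C\kappa^{-1}$.

Finally, split $u$ into its $2^{n+1}$ components with values in $\cz^d$. On each of them $\calH$ acts by $\calL$ or by $\calL^*$. We obtain $w$ by normalizing a component of largest norm.
\end{proof}

\begin{corollary}\label{cor:local}
Let $q\in C_c^\infty(\rz^{2n},\cz^{d\times d})$ vanish at $\rho_0=(x_0,\eta_0)$, and let $q^*$ be its pointwise adjoint. For $0<\hbar\le1$ there are $w=w_\hbar\in\scrS(\rz^n,\cz^d)$ with $\|w\|=1$ such that
\begin{align}
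\min\big(\|q(x,\hbar D)w\|,\|q^*(x,\hbar D)w\|\big)&\le C\hbar^{2/3},\label{eq:loc1}\\
\|g(x,\hbar D)w-g(\rho_0)w\|&\le C_g\hbar^{1/3}\label{eq:loc2}
\end{align}
for every matrix-valued $g\in C_c^\infty(\rz^{2n})$.
\end{corollary}
\begin{proof}
The unitary substitution $w(x)=\hbar^{-n/4}e^{ix\eta_0/\hbar}v\big((x-x_0)/\sqrt\hbar\big)$ turns $g(x,\hbar D)$ into the operator with symbol
$$g(\rho_0+\sqrt\hbar\,y)=g(\rho_0)+\sqrt\hbar\sum_j\partial_jg(\rho_0)y_j+\hbar\sum_{j,k}g_{jk}(\sqrt\hbar\,y)y_jy_k,$$
where the $g_{jk}$ are bounded with all their derivatives. The operator belonging to the last sum has the form $\sum_{|\alpha|\le2}G_\alpha Y^\alpha$. The $G_\alpha$ are uniformly bounded on $L^2$ by the Calder\'on--Vaillancourt theorem. Take $v$ from Theorem \ref{thm:linear} with $\ell_j=\partial_jq(\rho_0)$ and $R=\hbar^{-1/6}$. The left side of \eqref{eq:loc1} is then $O(\sqrt\hbar/R+\hbar R^2)$, and that of \eqref{eq:loc2} is $O(\sqrt\hbar R+\hbar R^2)$.
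\end{proof}

\section{Quasimodes in projected subspaces}\label{sec:quasi}

In this section $\theta$ is fixed, and $\hbar=h^\alpha$ with a fixed $0<\alpha\le1$. The quasimodes will be concentrated at frequencies of size $1/\hbar$.

\begin{proposition}\label{prop:quasi}
Let $B\in\Psi^{0,m}$ have principal symbol $b(x,\hbar\xi)$ for $|\xi|\ge1$, where $b$ is smooth on $T^*M\setminus0$ and independent of $h$. Suppose that at some $\rho_0\in T^*M\setminus0$ the spaces $E_0,E_1$ have equal dimension and $p_1b:E_0\to E_1$ is not bijective. Then for small $h$ there are smooth sections $u=u_h$ with
\begin{equation}\label{eq:size}
\|u\|\ge c,\qquad\|Gu\|\le C_G\hbar^{-k}\quad\text{for all }k,t\in\rz\text{ and }G\in\Psi^{k,t},
\end{equation}
such that for each $h$ one of the following holds:
\begin{align*}
u&=P_0u\quad\text{and}\quad\|P_1Bu\|_{t,h}\le C_t\hbar^{2/3}\quad\text{for all }t,\\
u&=P_1^*u\quad\text{and}\quad\|P_0^*B^*u\|_{t,h}\le C_t\hbar^{2/3}\quad\text{for all }t.
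\end{align*}
If $n=1$ and $b$ is homogeneous of degree $0$, then $\hbar^{2/3}$ can be replaced by $\hbar$.
\end{proposition}
\begin{proof}
We work in a chart around $\rho_0=(x_0,\eta_0)$, with orthonormal trivializations of the bundles. Near $\rho_0$ choose smooth frames of $E_0$ and $E_1$, that is, write $p_j=e_jf_j$ with $f_je_j=1$. The matrix $f_1be_0$ is square, and its kernel at $\rho_0$ has some dimension $d\ge1$. By Gaussian elimination we can change the frames so that, near $\rho_0$,
$$f_1be_0=\begin{pmatrix}q&0\\0&1\end{pmatrix},\qquad q(\rho_0)=0,$$
with $q$ of size $d\times d$. Let $\iota$ be the inclusion of the first $d$ coordinates. Let $\chi$ be a cut-off function with $\chi(\rho_0)=1$ and small support, disjoint from the zero section. Put
$$U=\chi e_0\iota,\qquad V'=\chi e_1\iota,\qquad V=\chi f_1^*\iota,\qquad U'=\chi f_0^*\iota.$$
Cut off $q$ as well, without changing it on the support of $\chi$. Then $U(\rho_0)$ and $V(\rho_0)$ are injective, and
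\begin{equation}\label{eq:intertwine}
p_0U=U,\qquad p_1bU=V'q,\qquad p_1^*V=V,\qquad p_0^*b^*V=U'q^*.
\end{equation}

For a symbol $g$ supported near $\rho_0$ put $\Op(g)=g(x,\hbar D)\psi$. Here $\psi(x)$ is a fixed cut-off function in the chart, equal to $1$ near the projections of all the supports. On $L^2(\rz^n)$ this operator differs from $g(x,\hbar D)$ by $O(\hbar^\infty)$, and we may regard it as an operator on $M$. On the support of $g(x,\hbar\xi)$ we have $\spk\xi\asymp1/\hbar$ and $\spk{h\xi}\asymp1$. Hence
$$\Op(g)\in\calR:=\bigcap_{k,t\in\rz}\hbar^k\Psi^{k,t}.$$
Families in $\calR$ are uniformly bounded on $L^2$, and $\Psi^{k,t}\calR\subset\hbar^{-k}\calR$. Since principal symbols multiply, \eqref{eq:intertwine} gives, modulo $\hbar\calR$,
\begin{align*}
P_0\Op(U)&\equiv\Op(U),& P_1BP_0\Op(U)&\equiv\Op(V')\Op(q),\\
P_1^*\Op(V)&\equiv\Op(V),& P_0^*B^*P_1^*\Op(V)&\equiv\Op(U')\Op(q^*).
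\end{align*}

Take $w$ from Corollary \ref{cor:local}. If the minimum in \eqref{eq:loc1} is attained by $q$, put $u=P_0\Op(U)w$. By \eqref{eq:loc2} and the injectivity of $U(\rho_0)$ we have $\|u\|\ge c$. The second part of \eqref{eq:size} holds because $P_0\Op(U)\in\calR$. Since $J^t\calR\subset\calR$,
$$\|P_1Bu\|_{t,h}\le C_t\big(\|\Op(q)w\|+\hbar\big)\le C_t'\hbar^{2/3}.$$
If the minimum is attained by $q^*$, put $u=P_1^*\Op(V)w$ and argue in the same way.

Finally let $n=1$ and let $b$ be homogeneous of degree $0$. Near $\rho_0$ the symbols $p_j$ and $b$ depend on $x$ alone. We can therefore arrange that $q$ and $U$ are independent of $\eta$ for $\eta$ in an interval $I$ around $\eta_0$. Take instead $w=\hbar^{-1/2}\varphi((x-x_0)/\hbar)$, where $\|\varphi\|=1$ and $\widehat\varphi\in C_c^\infty(I,\cz^d)$. Then $q(x,\hbar D)w=q(x,\eta_0)w=O(\hbar)$ and $U(x,\hbar D)w=U(\rho_0)w+O(\hbar)$ in $L^2$. The rest of the argument is unchanged.
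\end{proof}

\section{Invertibility for large parameters}\label{sec:main}

Let $A(\lambda)$ be admissible of order $\mu$ and regularity $\nu$, and let $s\in\rz$. Put
$$\delta_0=\begin{cases}2\nu/(3\nu+2),&n\ge2,\\ \nu/(\nu+1),&n=1,\end{cases}\qquad\qquad\delta=\min(\delta_0,2/3).$$
Thus $\delta=\delta_0$ unless $n=1$ and $\nu>2$.

\begin{theorem}\label{thm:lower}
Fix $\theta$. The following hold for all sufficiently large $\tau$.
\begin{itemize}
\item[(i)] If $\sigma$ is not bijective at a point with $r=\infty$, then $K_s(\lambda)=\infty$.
\item[(ii)] If $\sigma$ is not bijective at a point with $0<r<\infty$, then $K_s(\lambda)\ge c\tau^{2/3}$.
\item[(iii)] If $\mathrm{(b)}$ fails, then $K_s(\lambda)\ge c\tau^{\delta_0}$.
\item[(iv)] If $\mathrm{(b)}$ holds and $\mathrm{(c)}$ fails, then $K_s(\lambda)\ge c\tau^\nu$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Fix $h$. If $\sigma$ annihilates a unit vector $e\in E_0$ at $(x,\omega,\infty)$, then \eqref{eq:packet} gives $\|\wt P_0\phi_\varrho\|\to1$ and $\wt T\wt P_0\phi_\varrho\to0$ as $\varrho\to\infty$. So $\wt T$ is not invertible. If $\sigma$ is not surjective there, then $(\sigma p_0)^*$ annihilates a unit vector in $\ran p_1^*$, and in the same way $\wt T^*$ is not bounded below on $\ran\wt P_1^*$. This also excludes invertibility, which would give $\wt P_1^*=(\wt T^{-1}\wt P_1)^*\wt T^*$.

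By (i) we may assume from now on that $E_0$ and $E_1$ have equal dimension everywhere. We may also restrict attention to those $h$ for which $T_h$ is bijective. If $u=P_0u$ is smooth, then
\begin{equation}\label{eq:dual1}
\|u\|^2\le\|u\|_{-s,h}\|u\|_{s,h}\le K_s\|u\|_{-s,h}\|T_hu\|_{s-\mu,h}.
\end{equation}
If $u=P_1^*u$ is smooth, then
\begin{equation}\label{eq:dual2}
\|u\|^2=(P_1u,u)=(T_h^{-1}P_1u,T_h^*u)\le CK_s\|u\|_{s-\mu,h}\|T_h^*u\|_{-s,h}.
\end{equation}
To prove $K_s\ge c/\eps$ it therefore suffices to find $u$ of either kind with $\|u\|\ge c$ and $\|u\|_{t,h}\le C_t$, such that $T_hu$, respectively $T_h^*u$, is $O(\eps)$ in every norm $\|\cdot\|_{t,h}$.

(ii) Apply Proposition \ref{prop:quasi} with $B=A_h$ and $\hbar=h$.

(iii) Apply Proposition \ref{prop:quasi} with $B=A_\infty(\theta)$. Let $\beta=2/3$ if $n\ge2$ and $\beta=1$ if $n=1$. By (A2) and \eqref{eq:size}, replacing $A_\infty$ by $A_h$ produces an error $O(h^\nu\hbar^{-\nu})$ in every norm $\|\cdot\|_{t,h}$. So we can take
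$$\eps=\hbar^\beta+(h/\hbar)^\nu.$$
The choice $\hbar=h^{\nu/(\beta+\nu)}$ gives $\eps=2h^{\beta\nu/(\beta+\nu)}=2h^{\delta_0}$.

(iv) By (b), the systems $(T_\infty,1-P_0)$ and $(T_\infty^*,1-P_1^*)$ have injective principal symbols. Hence they have closed range and their kernels consist of smooth sections. Since (c) fails, one of these kernels contains some $u\ne0$. By (A2) this fixed $u$ gives $\eps=h^\nu$.
\end{proof}

The quasimodes are controlled in all the norms $\|\cdot\|_{t,h}$. So \eqref{eq:dual1} and \eqref{eq:dual2} give the same lower bounds for the norm of $T_h^{-1}$ between any two of these norms.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(1)] Conditions $\mathrm{(a)}$ and $\mathrm{(c)}$ hold for every $\theta\in\Theta$.
\item[(2)] $K_s$ is bounded on $[\tau_0,\infty)\times\Theta$ for some $\tau_0$.
\item[(3)] $\displaystyle\liminf_{\tau\to\infty}\tau^{-\delta}K_s(\tau,\theta)=0$ for every $\theta\in\Theta$.
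\end{itemize}
In this case $\mathrm{(b)}$ holds as well, and
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}K_s(\tau,\theta)=\max\Big\{\|T_\infty(\theta)^{-1}\|,\ \max_{S^*M\times[0,\infty]}|\sigma(\cdot,\theta)^{-1}|\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). Since $\delta\le\min(2/3,\delta_0,\nu)$, Theorem \ref{thm:lower} shows that (3) implies (1).

Assume (1). The argument for Theorem \ref{thm:lower}(i), applied to $T_\infty$, shows that (c) implies (b). Denote the right side of \eqref{eq:limit} by $1/m(\theta)$. Let $h_j\to0$ and $\theta_j\to\theta$, and consider $\wt T,\wt P_0,\wt P_1$ along this sequence. By (A2) and \eqref{eq:J} they converge to $T_\infty(\theta),P_0,P_1$ on smooth sections. Being uniformly bounded, they converge strongly on $L^2$. The same holds for their adjoints. We claim that
\begin{equation}\label{eq:claim}
v_j=\wt P_0v_j,\quad\|v_j\|=1\qquad\Longrightarrow\qquad\liminf_{j\to\infty}\|\wt Tv_j\|\ge m(\theta).
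\end{equation}

Passing to a subsequence, we may assume that $v_j\to v$ weakly. Then $v=P_0v$. The sequence $w_j=v_j-v$ tends to $0$ weakly in $L^2$, hence in the norm of $H^{-1/2}$. Also $(1-\wt P_0)w_j\to0$ in norm and $\wt Tw_j\to0$ weakly. Thus
$$1=\|v\|^2+\|w_j\|^2+o(1),\qquad\|\wt Tv_j\|^2=\|T_\infty v\|^2+\|\wt Tw_j\|^2+o(1).$$
Let $0<m_1<m_2<m(\theta)$. For large $N$ and all $\theta'$ near $\theta$ we have
$$|\sigma(\cdot,\theta')p_0e|^2+N|(1-p_0)e|^2\ge m_2^2|e|^2$$
for all vectors $e$, on all of $S^*M\times[0,\infty]$. For large $j$, G\aa rding's inequality \eqref{eq:garding} gives
$$\|\wt Tw_j\|^2+N\|(1-\wt P_0)w_j\|^2\ge m_1^2\|w_j\|^2-C\|w_j\|_{-1/2}^2 .$$
Together with $\|T_\infty v\|\ge m(\theta)\|v\|$ this yields $\liminf\|\wt Tv_j\|\ge m_1$, which proves \eqref{eq:claim}.

The same argument bounds $\wt T^*$ from below on $\ran\wt P_1^*$, because $(\sigma p_0)^*$ is injective on $\ran p_1^*$ and $T_\infty^*$ is bounded below on $\ran P_1^*$. Hence $\wt T$ is bijective for large $j$, and $\limsup K_s(1/h_j,\theta_j)\le1/m(\theta)$. As $\Theta$ is compact, we obtain (2) and one inequality in \eqref{eq:limit}.

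For the other inequality we test $\wt T$ on $\wt P_0\phi$. If $\phi=P_0\phi$ is fixed, then $\|\wt P_0\phi\|\to\|\phi\|$ and $\|\wt T\phi\|\to\|T_\infty\phi\|$. If $\phi=\phi_{r/h}$ with $0<r<\infty$ and a unit vector $e\in E_0$, then \eqref{eq:packet} gives $\|\wt P_0\phi\|\to1$ and $\|\wt T\phi\|\to|\sigma(x,\omega,r,\theta)e|$. Hence $\liminf K_s\ge1/m(\theta)$.
\end{proof}

The implication from (1) to (2) extends that of \cite{Sei12} to all admissible families, in particular to type (II) with non-integer order. Formula \eqref{eq:limit} is analogous to the norm formulas for finite sections of Toeplitz operators \cite{HRS}. For the families treated in \cite{Sei12}, the weak estimate (3) for a single $s$ now implies that the inverse has the pseudodifferential structure described there.

\section{Optimality and applications}\label{sec:appl}

\begin{theorem}\label{thm:optimal}
Let $M$ be any closed connected manifold. Fix either type $\mathrm{(I)}$ and an order $\mu\in\rz$, or type $\mathrm{(II)}$ and an order $\mu>0$. For each of the cases $\mathrm{(ii)}$, $\mathrm{(iii)}$, $\mathrm{(iv)}$ of Theorem $\ref{thm:lower}$ there is a family $P_1A(\lambda)P_0$ of this type and order which falls under that case and satisfies, respectively,
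$$K_s\asymp\tau^{2/3},\qquad K_s\asymp\tau^{\delta_0},\qquad K_s\asymp\tau^\nu\qquad(\tau\to\infty)$$
for every $s$. In particular, condition $(3)$ of Theorem $\ref{thm:main}$ cannot be weakened to $K_s=O(\tau^\delta)$.
\end{theorem}

The proof occupies the next three subsections. We take $\Theta=\{0\}$. In view of Theorem \ref{thm:lower}, only the upper bounds remain to be shown.

\subsection{Reduction to scalar models}\label{sec:models}

Let $Q\in L^0_\cl$ be scalar, and let $W$ be $(1+\Delta)^{\nu/2}$ or $i\Delta^{\nu/2}$. The \emph{model} $\tau^\nu Q+W$, with trivial projections, is admissible of order and regularity $\nu$. For it, $T_h=Q+h^\nu W$ and $T_\infty=Q$.

Every model can be realized in type (II) with $\mu=\nu$. On $F_0=F_1=\cz^2$ put
$$P_0(u,v)=(u,Qu),\qquad P_1(u,v)=(0,v),\qquad A(u,v)=(0,-Wu).$$
Then $P_1(\tau^\nu-A)P_0(u,v)=(0,\tau^\nu Qu+Wu)$.

For $\nu=1$ it can also be realized in type (I), with any order $\mu$. Put $W_0=(1+\Delta)^{-1}W$ and $W_1=dW_0$. These operators have order at most $0$, and $W=W_0+d^*W_1$. Take $F_0=\cz^3\oplus(T^*M\otimes\cz)$, $F_1=\cz$, $P_1=1$, and
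\begin{align*}
P_0(u,v,w_0,w_1)&=(u,Qu,W_0u,W_1u),\\
A(\tau)(u,v,w_0,w_1)&=(1+\tau^2+\Delta)^{(\mu-1)/2}(\tau v+w_0+d^*w_1).
\end{align*}
In both constructions the first component identifies $\ran P_0$ with the scalar functions, uniformly in each norm $\|\cdot\|_{t,h}$. So $K_s$ is comparable to that of the model, and each of (a), (b), (c) holds exactly when it holds for the model.

Case (iv) is now immediate. Let $1-Q$ be the orthogonal projection onto the constants and $W=(1+\Delta)^{\nu/2}$. Then $T_h$ is a function of $\Delta$, and $K_s\asymp h^{-\nu}$. For the other two cases we use the following lemma.

\begin{lemma}\label{lem:transfer}
Suppose that a model satisfies $\|T_hu\|\ge ch^\gamma\|u\|$ for smooth $u$ and small $h$, where $0<\gamma<1$. Then $K_s\le C_sh^{-\gamma}$ for every $s$ and small $h$.
\end{lemma}
\begin{proof}
The operator $T_h$ is elliptic of order $\nu$ and has the same index as $W$, namely zero. It is injective, hence bijective. Put $v=J^{s-\nu}u$. By \eqref{eq:comm},
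$$\|T_hv\|\le\|T_hu\|_{s-\nu,h}+Ch\|v\|.$$
Since $\gamma<1$, the last term can be absorbed. Thus $h^\gamma\|v\|+\|T_hv\|\le C\|T_hu\|_{s-\nu,h}$. Finally,
$$\|u\|_{s,h}=\|J^\nu v\|\le C(\|v\|+h^\nu\|Wv\|)\le C(\|v\|+\|T_hv\|).\qedhere$$
\end{proof}

In the next two subsections $u$ is smooth, $\|u\|=1$ and $\eps=\|T_hu\|$.

\subsection{Degenerate principal symbol}

Choose $\rho_0\in S^*M$ and self-adjoint $Z_1,\dots,Z_m\in L^0_\cl$ whose principal symbols $z_j$ have $\rho_0$ as their only common zero on $S^*M$. Choose $z_1$ so that the Poisson bracket $\{|\xi|,z_1\}$ is positive at $\rho_0$. Put $Q=\sum Z_j^2-i$ and $W=i\Delta^{\nu/2}$. Then
$$T_h=\sum Z_j^2+iX,\qquad X=(h^2\Delta)^{\nu/2}-1.$$
Here $\sigma$ vanishes only at $\rho_0$ with $r=1$, and (b) and (c) hold. The following commutator argument is of the kind used in \cite{DSZ}.

Let $g(r)=(r^2-1)/(r^2+1)$ and $G=g(h\sqrt\Delta)=1-2J^{-2}$. By the spectral theorem,
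$$XG\ge cG^2,\qquad\|u\|_{-1/2}^2\le C(\|Gu\|^2+h).$$
Since $G+1=2h^2\Delta J^{-2}\in h\Psi^{1,0}$, the families $B_j=ih^{-1}[G,Z_j]$ lie in $\Psi^{0,0}$. Their principal symbols are $g'(h|\xi|)\{|\xi|,z_j\}$.

The real part of $(T_hu,u)$ gives $\sum\|Z_ju\|^2\le\eps$. Next,
$$\operatorname{Im}(T_hu,Gu)=(Xu,Gu)+\sum\operatorname{Im}(Z_ju,[Z_j,G]u).$$
Hence $c\|Gu\|^2\le\eps\|Gu\|+Ch\eps^{1/2}$, and so
$$\|Gu\|\le C(\eps+h^{1/2}\eps^{1/4}).$$
The function $g(r)^2+\sum z_j^2$ on $S^*M\times[0,\infty]$ vanishes only at $(\rho_0,1)$, where the symbol of $B_1$ is positive. For large $N$ the principal symbol of $B_1+N(G^2+\sum Z_j^2)$ therefore has a positive lower bound. By \eqref{eq:garding},
$$c\le(B_1u,u)+C(\|Gu\|^2+\eps+h).$$
If $\eps$ and $h$ are small, it follows that
$$ch/2\le h(B_1u,u)\le2\|Gu\|\|Z_1u\|\le C(\eps^{3/2}+h^{1/2}\eps^{3/4}).$$
Thus $\eps\ge c'h^{2/3}$, and Lemma \ref{lem:transfer} settles case (ii).

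\subsection{Degenerate angular symbol}\label{sec:angular}

Here $W=(1+\Delta)^{\nu/2}$, and $Q$ will be non-elliptic with $\operatorname{Re}Q\ge0$. So (a) holds, (b) fails, and
\begin{equation}\label{eq:high}
h^\nu\|u\|_{\nu/2}^2\le\eps.
\end{equation}

Let first $n\ge2$. We use the following special case of the theorem of Egorov and H\"ormander \cite[Theorem 27.1.11]{Hor85}. Suppose that a scalar $Q\in L^0_\cl$ has principal symbol $f+iy$, with $y$ real and $f\ge0$, and that $\{y,\{y,f\}\}>0$ at every zero of this symbol. Then for every distribution $v$ and every $t$,
\begin{equation}\label{eq:sub}
Qv\in H^t\quad\Longrightarrow\quad v\in H^{t-2/3}.
\end{equation}

Let $f\ge0$ be a smooth function on $M$ with a single zero $x_0$, which is non-degenerate. Let $V$ be a real vector field with $V(x_0)\ne0$. Put $Q=f+iY$, where $Y$ is self-adjoint with principal symbol $y=\xi(V)/|\xi|$. The principal symbol of $Q$ vanishes where $x=x_0$ and $\xi(V)=0$, and such points exist because $n\ge2$. At these points $\{y,\{y,f\}\}=\operatorname{Hess}f(V,V)/|\xi|^2>0$, so \eqref{eq:sub} holds.

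The closed graph theorem now gives $\|v\|_{-2/3}\le C(\|Qv\|+\|v\|_{-1})$. If $Qv=0$, then $v$ is smooth and $\int f|v|^2=0$, so $v=0$. By compactness we can therefore drop the last term:
\begin{equation}\label{eq:sub2}
\|v\|_{-2/3}\le C\|Qv\|\qquad(v\in C^\infty).
\end{equation}

For $R\ge1$ put $S=(1+R^{-2}\Delta)^{-\nu/2}$. Then $\|WS\|\le R^\nu$, and $\|[Q,S]\|\le C/R$ by \eqref{eq:comm}. Since $QSu=ST_hu-h^\nu WSu+[Q,S]u$, we obtain from \eqref{eq:sub2}
$$\|Su\|_{-2/3}\le C\big(\eps+(hR)^\nu+R^{-1}\big).$$
Splitting the spectrum of $1+\Delta$ at $R^2$ and using \eqref{eq:high}, we find
\begin{align*}
1&\le CR^{4/3}\|Su\|_{-2/3}^2+R^{-\nu}\|u\|_{\nu/2}^2\\
&\le C'R^{4/3}\big(\eps^2+(hR)^{2\nu}+R^{-2}\big)+(hR)^{-\nu}\eps.
\end{align*}
Define $R$ by $R^{2/3}(hR)^\nu=c_0$, with a fixed $c_0$ such that $C'c_0^2\le1/4$. Then $R\to\infty$ as $h\to0$. For small $h$ we get
$$1/2\le C'(R^{2/3}\eps)^2+c_0^{-1}R^{2/3}\eps.$$
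Hence $\eps\ge cR^{-2/3}\asymp h^{2\nu/(3\nu+2)}$.

Now let $n=1$. A change of metric gives uniformly equivalent norms, so we may take $M=\rz/2\pi\mathbb Z$. Put $f=\sin x$ and $Q=if$. By \eqref{eq:high}, $R:=\eps^{1/\nu}/h\ge1$, and for $N\ge1$ the part of $u$ with frequencies $\spk k\ge NR$ has norm at most $N^{-\nu/2}$.

Let $\chi$ be the continuous piecewise linear function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $S=\chi(\spk D/(NR))$ and $v=Su$. The commutator $[f,S]$ has norm at most $1/(NR)$ and annihilates all frequencies with $\spk k<NR$. From $ifv=ST_hu-h^\nu Wv+i[f,S]u$ we obtain
$$\|fv\|\le(1+(3N)^\nu)\eps+N^{-\nu/2}/(NR).$$
On the other hand, $v$ has at most $7NR$ non-zero Fourier coefficients, so $\sup|v|^2\le2NR\|v\|^2$. Thus at most half of its mass lies in the set $\{|f|\le c/(NR)\}$, for a small absolute constant $c$. For large $N$ we have $\|v\|\ge1/2$, and therefore $\|fv\|\ge c_1/(NR)$ with an absolute constant $c_1$. Fix a large $N$ with $N^{-\nu/2}\le c_1/2$. Then $\eps R\ge c$, that is, $\eps\ge c'h^{\nu/(\nu+1)}$.

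In both cases Lemma \ref{lem:transfer} gives $K_s\le Ch^{-\delta_0}$. This completes the proof of Theorem \ref{thm:optimal}.\qed

\begin{example}\label{ex:dirac}
The exponent $2/5$ also occurs when $P_0=P_1$ is an orthogonal projection. On the torus $(\rz/2\pi\mathbb Z)^n$, $n\ge2$, let $\calD=\gamma_0+\sum_{j=1}^n\gamma_jD_j$, where the $\gamma_j$ are anticommuting hermitian involutions. Let $P=\frac12(1+\spk D^{-1}\calD)$ be the positive spectral projection of $\calD$. Then
$$P\big(\calD+\tau(\sin^2x_1+i\gamma_1)\big)P$$
satisfies $K_s\asymp\tau^{2/5}$ for every $s$.

Indeed, $P\gamma_1P=D_1\spk D^{-1}P$. So on $\ran P$ we have $T_h=Q+h\spk D$, where $Q=PQ_0$ and $Q_0=\sin^2x_1+iD_1\spk D^{-1}$. The scalar operator $Q_0$ is not elliptic and satisfies the hypothesis of \eqref{eq:sub}. On $\ran P$ the difference $Q-Q_0=[P,\sin^2x_1]$ has order $-1$, so by iteration $Q$ inherits \eqref{eq:sub}. Since $P$ is orthogonal and commutes with $\Delta$, the arguments of Section $\ref{sec:angular}$ and Lemma $\ref{lem:transfer}$ apply on $\ran P$.
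\end{example}

\subsection{Resolvents and subelliptic systems}

Let $P\in L^0_\cl(M,F,F)$ be a projection and let $A\in L^\mu_\cl(M,F,F)$ with real $\mu>0$. Denote their principal symbols by $p$ and $a^{(\mu)}$. Consider $A_P=PAP$ in $PL^2$ with domain $PH^\mu$. As usual, the norm of the resolvent is taken to be infinite on the spectrum.

\begin{corollary}
Let $z\to\infty$ along the closed ray $e^{i\theta}[0,\infty)$. If $pa^{(\mu)}:\ran p\to\ran p$ has no eigenvalue on this ray at any point of $S^*M$, then $\|(z-A_P)^{-1}\|=O(|z|^{-1})$. Otherwise, for all large $z$ on the ray,
$$\|(z-A_P)^{-1}\|\ge c\,|z|^{-1+\frac2{3\mu}}.$$
\end{corollary}
\begin{proof}
Write $z=\tau^\mu e^{i\theta}$. Here $T_\infty=e^{i\theta}$ on $PL^2$, so (c) holds, and (a) is the stated condition on the eigenvalues. Apply Theorem \ref{thm:main} with $s=\mu$, respectively Theorem \ref{thm:lower}(i),(ii) and the remark following its proof.
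\end{proof}

The upper bound is known; see the last section of \cite{Sei12}, where it is also derived from \cite{Gru}. The lower bound holds without any assumption on multiplicities or Jordan blocks. The same is true of our last result, which involves no parameter.

\begin{corollary}
Let $B\in L^0_\cl(M,F_0,F_1)$ act between bundles of equal rank. Suppose that for some $\gamma<2/3$ both $B$ and $B^*$ satisfy an estimate of the form
$$\|u\|_{-\gamma}\le C(\|Bu\|+\|u\|_{-1})\qquad(u\in C^\infty).$$
Then $B$ is elliptic.
\end{corollary}
\begin{proof}
If not, apply Proposition \ref{prop:quasi} with $P_j=1$ and $\hbar=h$. By \eqref{eq:size} we have $\|u\|_{-1}\le Ch$ and $\|u\|_{-\gamma}\ge\|u\|^2/\|u\|_\gamma\ge ch^\gamma$. The estimate for $B$ or for $B^*$ then gives $h^\gamma\le Ch^{2/3}$, which is false for small $h$.
\end{proof}

\begin{small}
\begin{thebibliography}{Hor85}

\bibitem[Agm]{Agm} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

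\bibitem[AV]{AV} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964), no.~3, 53--157.

\bibitem[Den]{Den} N. Dencker, \emph{The pseudospectrum of systems of semiclassical operators}, Anal. PDE \textbf{1} (2008), 323--373.

\bibitem[DSZ]{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. \textbf{57} (2004), 384--415.

\bibitem[Ego]{Ego} Yu. V. Egorov, \emph{Subelliptic operators}, Russian Math. Surveys \textbf{30} (1975), no.~2, 59--118.

\bibitem[Gru]{Gru} G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem[HRS]{HRS} R. Hagen, S. Roch and B. Silbermann, \emph{$C^*$-Algebras and Numerical Analysis}, Marcel Dekker, 2001.

\bibitem[H\"or66]{Hor66} L. H\"ormander, \emph{Pseudo-differential operators and non-elliptic boundary problems}, Ann. of Math. \textbf{83} (1966), 129--209.

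\bibitem[H\"or85]{Hor85} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III, IV}, Springer, 1985.

\bibitem[LS]{LS} T. Loring and H. Schulz-Baldes, \emph{The spectral localizer for even index pairings}, J. Noncommut. Geom. \textbf{14} (2020), 1--23.

\bibitem[Sch]{Sch} B.-W. Schulze, \emph{An algebra of boundary value problems not requiring Shapiro--Lopatinskij conditions}, J. Funct. Anal. \textbf{179} (2001), 374--408.

\bibitem[Sei12]{Sei12} J. Seiler, \emph{Parameter-dependent pseudodifferential operators of Toeplitz type}, arXiv:1202.4574 (2012).

\bibitem[Sei22]{Sei22} J. Seiler, \emph{Parametric pseudodifferential operators with point-singularity in the covariable}, Ann. Global Anal. Geom. \textbf{61} (2022); arXiv:1812.07251.

\bibitem[Sei24]{Sei24} J. Seiler, \emph{Calculus for parametric boundary problems with global projection conditions}, arXiv:2410.12615 (2024).

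\bibitem[Sei25]{Sei25} J. Seiler, \emph{Resolvent trace asymptotics for operators in the Shubin class}, arXiv:2512.05689 (2025).

\bibitem[Shu]{Shu} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem[VW]{VW} C. Vafa and E. Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. \textbf{95} (1984), 257--276.

\bibitem[Vas]{Vas} A. Vasy, \emph{On the relationship between the semiclassical and standard pseudodifferential algebras}, arXiv:2508.20081 (2025).

\end{thebibliography}
\end{small}

\end{document}
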